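\documentclass[10pt,onecolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\rh}{\tilde{h}}
\newcommand{\ms}{\tilde{s}}
\newcommand{\ub}{\bar{u}}

\begin{document}

\title{Complete recovery of nonconcave Potts entropies in mean field and on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Gaussian ensemble recovers the nonconcave entropy of the three-state Curie-Weiss-Potts model only in the limit where its parameter $\gamma$ diverges. We show, for every number of states $q\ge3$, that an explicit generalized canonical ensemble recovers the whole entropy at finite coupling, and we find the sharp threshold. We then turn to the Potts model on a random $d$-regular graph with $3\le q\le 4d-9$, a range that includes $q=3$ for every $d\ge3$. We determine its entropy at all positive-temperature energies, prove the existence of the convex region and the corner predicted by the cavity method, and again obtain a completely equivalent ensemble. The energy interval missed by the Gaussian ensemble shrinks as $\gamma^{-2}$ in the first model and as $\gamma^{-1}$ in the second, with explicit constants. For fixed $d$ and large $q$, we show that the cavity prediction is false.
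\end{abstract}

\maketitle

The entropy of a system with long-range interactions need not be a concave function of the energy. When it is not, the microcanonical ensemble (ME) has equilibrium states that the canonical ensemble (CE) never visits \cite{eht}. This can happen because two phases of such a system cannot be separated by an interface of negligible cost. The same is true of spins on a sparse random graph, where each spin has few neighbors but any macroscopic division of the system cuts a macroscopic number of bonds \cite{bg}.

Nonconcave entropies are also hard to calculate, since the Legendre transform of the free energy returns only their concave envelope. Costeniuc, Ellis, Touchette and Turkington introduced a \textit{generalized canonical ensemble} (GCE) to overcome this difficulty \cite{cett1,cett2}; see \cite{touchette,ys} for later developments. Its best-known instance is the Gaussian ensemble (GE) of Hetherington \cite{heth}. Costeniuc, Ellis and Touchette \cite{cet} applied the GE numerically to the three-state Curie-Weiss-Potts (CWP) model. They found that it misses part of the entropy for every finite value of its parameter $\gamma$, and that this part disappears as $\gamma\to\infty$. An analytical treatment is given in \cite{cett3}. In that model the entropy was already known from a microcanonical calculation \cite{cwp}.

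Less is known about the Potts model on a random regular graph. Using the nonrigorous cavity method and simulations, Barr\'e and Gon\c{c}alves \cite{bg} found a nonconcave entropy, and Zhou \cite{zhou} found that this entropy has a corner. Rigorous work gives the canonical free energy \cite{dmss,gsvy} and the weights of the metastable phases \cite{meta}. Those results concern stable solutions of the cavity equations, whereas the convex region and the corner involve an unstable solution. The closest result on unstable solutions is that of Gheissari, Perkins and Yap \cite{gpy}, who treat the Ising model at fixed magnetization.

Our goal is to improve the result of \cite{cet} in two ways. First, we replace asymptotic equivalence by exact equivalence at finite coupling, for every $q\ge3$ (Theorem~1). Second, we carry the calculation over to random regular graphs. There we establish the entropy itself (Theorem~2) and then determine how much of it a GCE recovers (Theorem~3). We also show that some restriction on $q$ is necessary on these graphs (Theorem~4).

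We first recall the definitions. Let $h(\omega)$ be the energy per spin of a microstate $\omega\in\{1,\dots,q\}^n$. For a continuous function $g$, the GCE gives $\omega$ the weight $e^{-n\alpha h(\omega)-ng(h(\omega))}$. The GE is the case $g(u)=\gamma u^2/2$. The generalized free energy and the entropy are
\begin{equation}
\varphi_g(\alpha)=-\lim_{n\to\infty}\frac1n\ln\sum_\omega e^{-n\alpha h(\omega)-ng(h(\omega))},
\qquad
s(u)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac1n\ln\#\{\omega:|h(\omega)-u|\le\epsilon\}.
\end{equation}
On a random graph the limits in $n$ are limits in probability, so these are quenched quantities. We say that the GCE \textit{recovers} the energy $u$ if, for some $\alpha$,
\begin{equation}
u=\varphi_g'(\alpha),\qquad s(u)=\alpha u+g(u)-\varphi_g(\alpha).
\end{equation}
This is the generalized Legendre transform of \cite{cett2}. In both of our models the ground-state energy is $-1/2$ and the infinite-temperature energy is $\ub=-1/(2q)$. We put $J=[-1/2,\ub]$, and call a GCE \textit{completely equivalent} to the ME if one fixed $g$ recovers every interior point of $J$. Throughout, $p=q-1$, $S$ is the Shannon entropy, and $D$ is the relative entropy.

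We start with the CWP model. Its energy per spin is $\rh(\nu)=-\frac12\sum_a\nu_a^2$, where $\nu_a$ is the fraction of spins in state $a$.

\medskip
\noindent\textbf{Theorem 1.} \textit{Consider the CWP model with $q\ge3$, and let
$\kappa_q=\frac{q(q-2)}{3}\sqrt{\frac{2q}{q-1}}$.}

\textit{(a) The GCE with $g(u)=\kappa(\ub-u)^{3/2}$ is completely equivalent to the ME if and only if $\kappa\ge\kappa_q$.}

\textit{(b) For each $\gamma>0$, the GE recovers an interval $(-1/2,u_\gamma)$ and skips $(u_\gamma,\ub)$, where}
\begin{equation}
0<\ub-u_\gamma<\kappa_q^2/\gamma^2,\qquad \lim_{\gamma\to\infty}\gamma^2(\ub-u_\gamma)=\kappa_q^2 .
\label{rate}
\end{equation}

For $q=3$, the gap observed in \cite{cet} is thus asymptotic to $3/\gamma^2$, and the single function $g(u)=\sqrt3\,(-\frac16-u)^{3/2}$ removes it.

To prove the theorem we use the representation $\varphi_g(\alpha)=\min_\nu F$, where $F=\alpha\rh+g(\rh)-S$ \cite{cett1}. A minimizer has positive components, because $S$ has infinite slope at the boundary. It therefore satisfies $\ln\nu_a-\alpha'\nu_a=\text{const}$, with $\alpha'=\alpha+g'(\rh(\nu))$. If $\nu$ is not uniform, then $\alpha'>0$ and the components take two values, the larger being $\nu_+>1/\alpha'$. The value $\nu_+$ occurs only once. Otherwise, moving mass between two such components would give $F$ the second derivative $2(1/\nu_+-\alpha')<0$. Up to permutations, then,
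\[
\nu=\tfrac1q(1+pm,1-m,\dots,1-m),\qquad \rh=\ub-cm^2,\qquad c=\frac{p}{2q},\qquad 0\le m<1 .
\]
Along this line $F'(m)=2cm[A(m)-\alpha]$, where $A(m)=\beta(m)-g'(\ub-cm^2)$ and
\begin{equation}
\beta(m)=\frac1m\ln\frac{1+pm}{1-m}=\int_0^1\Big(\frac{p}{1+pmx}+\frac1{1-mx}\Big)dx .
\end{equation}
The integral shows that $\beta$ is strictly convex, with $\beta'(0)=-q(q-2)/2=-\frac32\kappa_q\sqrt c$. We have $A=\beta+\frac32\kappa\sqrt c\,m$ in case (a) and $A=\beta+\gamma cm^2-\gamma\ub$ in case (b). In both cases $A$ is strictly convex and diverges at $m=1$.

If $A'(0)\ge0$, then $A$ is increasing, and each $m\in(0,1)$ is the unique minimizer for $\alpha=A(m)$. Hence every interior energy is recovered. If $A'(0)<0$, write
\[
F(m)-F(0)=cm^2[\bar A(m)-\alpha],\qquad \bar A(m)=2\int_0^1xA(xm)\,dx .
\]
The function $\bar A$ is bounded and strictly convex. Moreover $\bar A'(0)=\frac23A'(0)<0$, while $\bar A'=2(A-\bar A)/m$ diverges at $m=1$. So $\bar A$ has a unique minimum $\alpha_*$, at some $m_*\in(0,1)$. For $\alpha<\alpha_*$ the minimizer of $F$ is $m=0$. For $\alpha>\alpha_*$ it is the largest root of $A=\alpha$. This root sweeps out $(m_*,1)$, because $A=\bar A+m\bar A'/2$ increases from $\alpha_*$ on that interval. The energies skipped are therefore those in $(\ub-cm_*^2,\ub)$.

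In case (a), $A'(0)=\frac32\sqrt c\,(\kappa-\kappa_q)$, which proves the claim. In case (b), $A'(0)<0$ for every $\gamma$. Defining $\bar\beta$ in the same way as $\bar A$, we have
\[
\gamma cm_*=-\bar\beta'(m_*)<-\bar\beta'(0)=\kappa_q\sqrt c .
\]
Thus $m_*\to0$ as $\gamma\to\infty$, and (\ref{rate}) follows. \hfill$\square$

\medskip
We now turn to our main subject. Let $G$ be a uniformly random $d$-regular graph on $n$ vertices, with $d\ge3$ and $nd$ even, and let
\begin{equation}
h(\omega)=-\frac1{nd}\sum_{\{i,j\}\in G}\delta(\omega_i,\omega_j).
\end{equation}
As a macrostate we take the \textit{edge distribution} $\mu$, where $\mu_{ab}$ is the fraction of oriented edges leading from state $a$ to state $b$. It is symmetric and has marginal $\nu$. Define
\begin{equation}
\rh(\mu)=-\frac12\sum_a\mu_{aa},\qquad
\ms(\mu)=\frac d2S(\mu)-(d-1)S(\nu),\qquad
\sigma(u)=\max_{\rh(\mu)=u}\ms(\mu).
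\end{equation}
The Bethe entropy $\ms$ gives the number of microstates averaged over graphs. The difficulty, absent from the CWP model, is that a typical graph may have far fewer.

The relevant edge distributions have the form
\begin{equation}
\mu_{ab}\propto x_ax_b(1+t\delta_{ab}),\qquad x=(r,1,\dots,1),\qquad t>-1 .
\label{form}
\end{equation}
They make up two branches. The \textit{disordered branch} has $r=1$ and arbitrary $t$. The \textit{polarized branch} has $r>1$ and
\begin{equation}
t=T(r)=\frac{r+p}{y+y^2+\dots+y^{d-2}},\qquad y=r^{1/(d-1)} .
\label{T}
\end{equation}
Each branch traces an explicit curve $(\rh,\ms)$ in the energy-entropy plane.

\medskip
\noindent\textbf{Theorem 2.} \textit{Let $d\ge3$ and $3\le q\le4d-9$. Then $s(u)$ exists and equals $\sigma(u)$ for all $u\in J$. The two curves meet at exactly one value $r_c>1$, with energy $u_c\in(-1/2,\ub)$. The graph of $s$ is the disordered curve for $u\ge u_c$, and the part $r\ge r_c$ of the polarized curve for $u\le u_c$. On both parts $s'=d\ln(1+t)$, and}
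\begin{equation}
\Delta:=s'(u_c+0)-s'(u_c-0)=d\ln\frac{r_c^2+q-1}{2r_c+q-2}>0 .
\label{jump}
\end{equation}
\textit{Moreover $r_c<q-1$, and $s$ is strictly convex on the part $r_c\le r\le q-1$.}

\medskip
The proof has three steps. We calculate $\sigma$, prove an inequality for pairs of microstates, and use a Gaussian partition function to pass to a typical graph.

\medskip
(i) \textit{Calculation of $\sigma$.} This step holds for all $q,d\ge3$. Its first part adapts the canonical analysis of \cite{dmss,gsvy} to fixed energy.

Let $\mu$ be a maximizer with $-1/2<u<0$. We first check that all its entries are positive. Choose a symmetric $\mu'$ of the same energy that is positive exactly on the pairs meeting the support of $\nu$. If $\mu$ has zero entries, they carry a mass $\eta>0$ under $\mu'$. The marginal of $\mu'$ has mass at most $\eta/2$ outside the support of $\nu$. Passing to $(1-\epsilon)\mu+\epsilon\mu'$ then increases $\ms$ by at least $\frac\eta2\epsilon\ln(1/\epsilon)-O(\epsilon)$, a contradiction.

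The Lagrange equations now give $\mu_{ab}\propto x_ax_b(1+t\delta_{ab})$ with $x_a\propto\nu_a^{(d-1)/d}$. The multiplier of the energy is $d\ln(1+t)$, so this is the slope of $\ms$ against $\rh$ along any curve of solutions. With the normalization $\sum_ax_a=1$, the marginal condition reads
\[
\ln x_a-(d-1)\ln(1+tx_a)=\text{const}.
\]
For $t\le0$ this forces $x$ to be uniform. For $t>0$ there are at most two values, and the larger one, $x_+$, satisfies $\lambda:=tx_+/(1+tx_+)>1/(d-1)$. Suppose that $x_1=x_2=x_+$, and let $f=(1,-1,0,\dots,0)$. The variation $\mu_{ab}(f_a+f_b)$ preserves the mass and the energy, and changes $\nu_a$ by $(1+\lambda)\nu_af_a$. The second derivative of $\ms$ in this direction is
\[
(1+\lambda)[(d-1)\lambda-1](\nu_1+\nu_2)>0,
\]
which is impossible. So, up to permutations, $\mu$ has the form (\ref{form}) with $r\ge1$. If $r>1$, the marginal condition is $y=(r+p+tr)/(r+p+t)$, which is (\ref{T}).

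It remains to compare the branches. The energy $u$ of (\ref{form}) is given by
\begin{equation}
\frac{-2pu}{1+2u}=(1+t)R(r),\qquad R(r)=\frac{r^2+p}{2r+p-1}.
\label{odds}
\end{equation}
Here $R(1)=1$, $R'(1)=0$, and $R$ increases for $r>1$. Let $X=(1+T)R$. We claim that $X$ first decreases and then increases. Write $X=V/(2r+p-1)$, where
\[
V=r^2+p+\frac{r^3+pr^2+pr+p^2}{W},\qquad W=\sum_{j=1}^{d-2}r^{j/(d-1)} .
\]
Let $\theta$ and $v$ be the mean and variance of $j/(d-1)$ under the weights $r^{j/(d-1)}/W$. Then $\frac12\le\theta\le\frac{d-2}{d-1}$ and $v\le\theta(1-\theta)$, and
\[
r^2W\,(r^k/W)''=r^k[(k-\theta)(k-\theta-1)-v].
\]
For $k=0,1,2,3$, the bracket is at least $2\theta^2$, $-2\theta(1-\theta)$, $2(1-\theta)^2$ and $0$, respectively. Since $p^2\ge p$, we get
\[
r^2WV''\ge2p\,[(1-\theta)^2r^2-\theta(1-\theta)r+\theta^2]>0 .
\]
Hence $(2r+p-1)V'-2V$, which has the sign of $X'$, is strictly increasing. In addition,
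\begin{equation}
\frac{rT'}{T}=\frac{r}{r+p}-\theta
\label{Tprime}
\end{equation}
is negative for $1\le r<p$ and positive for large $r$. Thus $X'(1)=T'(1)<0$, while $X\to\infty$. So $X'$ changes sign exactly once, at some $r_*>1$, as claimed.

Let $u_1<u_*<\ub$ be the energies of the polarized branch at $r=1$ and $r=r_*$. There are three candidates for $\sigma$. The disordered branch gives a function $\sigma_0$, defined at all energies. The polarized branch gives $\sigma_-$ on $[u_1,u_*]$, from $r\le r_*$, and $\sigma_+$ on $(-1/2,u_*]$, from $r\ge r_*$. By (\ref{odds}), a larger $r$ at the same energy means a smaller $t$. In the interior of their common domains, therefore,
\[
\sigma_0'>\sigma_-'>\sigma_+',
\]
and $\sigma_0'>\sigma_+'$ holds on all of $(-1/2,u_*)$. Since $\sigma_-(u_1)=\sigma_0(u_1)$, we have $\sigma_-<\sigma_0$ on $(u_1,u_*]$. Since $\sigma_+(u_*)=\sigma_-(u_*)$, the decreasing function $\sigma_+-\sigma_0$ is negative at $u_*$ and positive at $u_1$. It has a unique zero $u_c\in(u_1,u_*)$, with $r_c>r_*$. Thus $\sigma=\sigma_+$ below $u_c$ and $\sigma=\sigma_0$ above it. By (\ref{odds}), the slope jumps by $d\ln R(r_c)$, which is (\ref{jump}).

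Finally, the inequality $r^\tau\le1-\tau+\tau r$ for $0\le\tau\le1$ gives $W(p)\le(d-2)q/2$. Hence
\[
T(p)R(p)\ge\frac{4p^2}{(d-2)(3p-1)}\ge\frac{q}{d-2}=T(1),
\]
and so $X(p)>X(1)$. As $X\le X(1)$ on $[1,r_c]$, we have $r_c<p$. On $[r_c,p]$ both $u$ and $T$ decrease with $r$, so $\sigma$ is strictly convex there.

\medskip
(ii) \textit{An inequality for pairs of microstates.} Assume now that $3\le q\le4d-9$, and that
\begin{equation}
\mu\text{ is disordered with }0\le t\le T(1),\quad\text{or polarized with }y^d\le p^2 .
\label{range}
\end{equation}
A pair of microstates can be viewed as one microstate with $q^2$ states per spin. Let $M$ be any edge distribution for such a pair whose two projections equal $\mu$. We show that
\begin{equation}
\ms(M)\le2\ms(\mu).
\label{pair}
\end{equation}
Bounds of this kind underlie the second-moment method for graph colorings \cite{an,kpw}. The matrix-norm proof in \cite{gsvy} requires $\mu$ to be a canonical equilibrium state, so it does not apply here.

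Let $1,f_1,\dots,f_p$ be eigenfunctions of the matrix $\mu_{ab}/\nu_a$, orthonormal in $L^2(\nu)$, with eigenvalues $1,\lambda_1,\dots,\lambda_p$. The key estimate is that every probability vector $\xi$ satisfies
\begin{equation}
Q(\xi):=\sum_{j=1}^p\lambda_j^2\Big(\sum_a\xi_af_j(a)\Big)^2\le\frac2d\,D(\xi\|\nu).
\label{key}
\end{equation}

We first deduce (\ref{pair}) from (\ref{key}). Let $\rho$ be the vertex marginal of $M$, and put $I=D(\rho\|\nu\otimes\nu)$. Then
\[
\ms(M)=2S(\nu)-I-\tfrac d2D(M\|\rho\otimes\rho),\qquad
\ms(\mu)=S(\nu)-\tfrac d2D(\mu\|\nu\otimes\nu).
\]
Put $k(a,b)=\mu_{ab}/(\nu_a\nu_b)=1+\sum_j\lambda_jf_j(a)f_j(b)$ and $c_{ij}=\sum_{a,a'}\rho_{aa'}f_i(a)f_j(a')$. The Gibbs variational inequality, with test function $\ln[k(a,b)k(a',b')]$, gives
\[
D(M\|\rho\otimes\rho)\ge2D(\mu\|\nu\otimes\nu)-\ln\Big(1+\sum_{i,j}\lambda_i\lambda_jc_{ij}^2\Big).
\]
Therefore
\[
\ms(M)-2\ms(\mu)\le-I+\frac d4\sum_{i,j}(\lambda_i^2+\lambda_j^2)c_{ij}^2 .
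\]
By Parseval's identity and (\ref{key}),
$\sum_{i,j}\lambda_j^2c_{ij}^2=\sum_a\nu_aQ(\rho_{a\cdot}/\nu_a)\le2I/d$.
The same bound holds with $\lambda_i^2$ in place of $\lambda_j^2$, and (\ref{pair}) follows.

To prove (\ref{key}), it is enough to treat the polarized branch together with its endpoint $y=1$. Indeed, the disordered distributions in (\ref{range}) have the same $\nu$ as that endpoint, and their eigenvalues $t/(q+t)$ lie between $0$ and its eigenvalue $1/(d-1)$.

On the polarized branch, $\nu=(y^d,1,\dots,1)/(y^d+p)$. The functions that vanish at state $1$ and sum to zero have eigenvalue $\lambda_\perp$, and the centered indicator of state $1$ has eigenvalue $\lambda_\parallel$, where
\[
\lambda_\perp=\frac{t}{r+p+t}=\frac1{1+y+\dots+y^{d-2}},\qquad
\lambda_\parallel=\lambda_\perp\frac{r(y+p)}{y(r+p)} .
\]
Write $\xi=(1-w,w\zeta)$, with $\zeta$ a probability vector on $p$ states. Let $\zeta_0$ be the uniform vector on these states, $z=|\zeta-\zeta_0|^2$, and $w_0=1-\nu_1$. Then
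\begin{equation}
Q(\xi)=K_\parallel(w-w_0)^2+K_\perp w^2z,\qquad
K_\parallel=\frac{\lambda_\parallel^2}{\nu_1w_0},\qquad K_\perp=\frac{\lambda_\perp^2}{\nu_2}.
\end{equation}
The chain rule and Pinsker's inequality give
\begin{equation}
D(\xi\|\nu)\ge2(w-w_0)^2+wD(\zeta\|\zeta_0).
\end{equation}
The uniform vector minimizes $D(\zeta\|\zeta_0)-\frac\beta2|\zeta|^2$ up to the critical inverse temperature $\beta_p$ of the $p$-state CWP model. Here $\beta_2=2$, and $\beta_p=\frac{2(p-1)}{p-2}\ln(p-1)$ for $p\ge3$ \cite{ew}. In other words, $D(\zeta\|\zeta_0)\ge\beta_pz/2$. So (\ref{key}) holds if
\begin{equation}
K_\parallel\le4/d\qquad\text{and}\qquad K_\perp\le\beta_p/d .
\label{two}
\end{equation}

The arithmetic-geometric mean inequality gives $\lambda_\perp^2\le y^{2-d}/(d-1)^2$, and hence
\begin{equation}
K_\parallel\le\frac1{p(d-1)^2}\Big[\frac{(y+p)(y^d+p)}{y(r+p)}\Big]^2,\qquad
K_\perp\le\frac{y^2+py^{2-d}}{(d-1)^2}.
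\end{equation}
The bracket is at most $q$ throughout (\ref{range}), because of the identity
\[
qy(r+p)-(y+p)(y^d+p)=(y-1)(p^2-y^d).
\]
Since $q^2/p=q+1+1/p$ increases with $q$, we also have
\[
\frac{q^2}{p}\le4d-8+\frac1{4d-10}\le\frac{4(d-1)^2}{d}.
\]
This proves the first condition in (\ref{two}).

For the second, suppose that $d\ge4$. The function $y^2+py^{2-d}$ is convex. It equals $q$ at $y=1$ and $qp^{4/d-1}\le q$ at $y^d=p^2$. So we need only $q\le\beta_p(d-1)^2/d$. Now $(d-1)^2/d\ge\max(9/4,d-2)$, and $\beta_p$ increases with $p$. The required inequality follows from $\beta_2=2$ when $q=3$, from $\beta_3>8/3$ when $4\le q\le6$, and from $\beta_6>4$ when $q\ge7$.

There remains the case $d=q=3$, in which $K_\parallel\le9/8$ and $1\le y<8/5$. The Taylor series of the binary relative entropy gives the sharper bound $D(\zeta\|\zeta_0)\ge z+z^2/3$. Minimizing over $z$, we find
\[
\tfrac23D(\xi\|\nu)-Q(\xi)\ge\tfrac5{24}(w-w_0)^2-\tfrac98\big[\max(K_\perp w-\tfrac23,0)\big]^2 .
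\]
It thus suffices to show that $K_\perp w-\frac23\le\frac25|w-w_0|$. This is true for $w\le w_0$, because $K_\perp w_0=2\lambda_\perp^2\le\frac12$. By linearity we need then only check $w=1$, that is,
\[
y-2+\frac3{y+1}+\frac1{(y+1)^2}-\frac25\,\frac{y^3}{y^3+2}\le\frac23 .
\]
The left side is convex for $y\ge1$. It equals $37/60$ at $y=1$ and is less than $0.64$ at $y=8/5$. This completes the proof of (\ref{key}).

\medskip
(iii) \textit{Passage to a typical graph.} We generate $G$ by a uniform pairing of $nd$ half-edges. Statements that hold with high probability, meaning probability tending to one, carry over from this model to simple graphs \cite{wormald}.

Let $N(\mu)$ be the number of microstates with edge distribution $\mu$. Polynomially many $\mu$ can occur at size $n$. For these, Stirling's formula gives $\mathbb{E}N(\mu)=e^{n\ms(\mu)+O(\ln n)}$, uniformly in $\mu$ and for any fixed number of states \cite{dmss}. By Markov's inequality, with high probability
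\begin{equation}
N(\mu)\le e^{n\ms(\mu)+o(n)}\quad\text{for all }\mu .
\label{upper}
\end{equation}
This bounds the entropy above by $\sigma$. The lower bound is trivial at $u=-1/2$, where $\sigma=0$.

Let $u\in(-1/2,\ub]$, and suppose first that its maximizer $\mu$ satisfies (\ref{range}). This includes all $u\in[u_c,\ub]$, because $u_c>u_1$. Choose realizable distributions $\mu_n\to\mu$, and put $N=N(\mu_n)$. Applying the first-moment formula to pairs, and using (\ref{pair}) and compactness, we get $\mathbb{E}N^2\le e^{o(n)}(\mathbb{E}N)^2$. By the Paley-Zygmund inequality, $N\ge\frac12\mathbb{E}N$ with probability at least $e^{-o(n)}$.

We amplify this probability by concentration, following an idea of Frieze \cite{frieze}. The number $N$ is not stable under small changes of the graph, but the Gaussian partition function
\begin{equation}
Y=\sum_\omega e^{-n\gamma(h(\omega)-u)^2/2}
\end{equation}
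is. Switching two pairs changes every $h(\omega)$ by at most $2/(nd)$, and so changes $\ln Y$ by at most $\gamma$. Azuma's inequality for pairings \cite{wormald} then gives
\[
\mathbb{P}\big(|\ln Y-\mathbb{E}\ln Y|\ge\eta n\big)\le2e^{-\eta^2n/(d\gamma^2)} .
\]
Since $Y\ge Ne^{-o(n)}$, it follows that $\mathbb{E}\ln Y\ge n\sigma(u)-o(n)$. Hence $Y\ge e^{n\sigma(u)-o(n)}$ with high probability. Given $\epsilon>0$, choose $\gamma$ so that $\ln q-\gamma\epsilon^2/2<\sigma(u)$. The microstates with $|h-u|>\epsilon$ then contribute a negligible part of $Y$. So at least $e^{n\sigma(u)-o(n)}$ microstates have $|h-u|\le\epsilon$, as required.

The remaining case, $y^d>p^2$, is precisely the ordered range of the CE. Here we use the following result of \cite{gsvy} (see also Sec.~1.3 of \cite{meta}): \textit{if $1+t>(q-2)/(p^{1-2/d}-1)$ and $\beta=d\ln(1+t)$, then $n^{-1}\ln\sum_\omega e^{-n\beta h(\omega)}$ converges to $\max_\mu[\ms(\mu)-\beta\rh(\mu)]$, and the maximum is attained only by the polarized distribution with the largest root $r$ of $T(r)=t$, and its permutations.} The convergence holds in mean, and therefore in probability by Azuma's inequality.

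Substitution shows that $1+T$ equals this threshold both at $y^d=p$ and at $y^d=p^2$. By Descartes' rule of signs, $T$ takes no value more than twice for $y>0$, and it diverges at both ends of this range. So $T$ is increasing for $y^d>p^2$, and the quoted result applies to our maximizer. By (\ref{upper}), the canonical sum is dominated by energies in an arbitrarily small window around $u$. This again gives the lower bound $\sigma(u)$, and Theorem~2 is proved. \hfill$\square$

\medskip
We can now determine which generalized ensembles recover this entropy. That a corner obstructs the GE at finite $\gamma$ was noted in \cite{cett2}. Absolute-value terms in $g$ were suggested in \cite{cet} and studied for a block-spin model in \cite{touchette}, where infinite coupling was still needed.

\medskip
\noindent\textbf{Theorem 3.} \textit{Under the hypotheses of Theorem~2, $\gamma_0=\sup_{-1/2<u<u_c}s''(u)$ is positive and finite, and the following hold.}

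\textit{(a) For $\gamma>\gamma_0$, the GCE with $g(u)=\gamma u^2/2+\kappa|u-u_c|$ is completely equivalent to the ME if and only if $\kappa\ge\Delta/2$.}

\textit{(b) No differentiable $g$ recovers $u_c$.}

\textit{(c) For large $\gamma$, the GE recovers the whole interior of $J$ except for one interval, whose endpoints are}
\begin{equation}
u_\gamma^\pm=u_c\pm\frac{\Delta}{2\gamma}+O(\gamma^{-2}).
\label{window}
\end{equation}

To prove this, note that (\ref{upper}) and Theorem~2 give
\begin{equation}
\varphi_g(\alpha)=\min_{-1/2\le u\le0}\{\alpha u+g(u)-\sigma(u)\}
\end{equation}
whenever the minimum is attained in $J$. An interior point of $J$ is therefore recovered if it is the unique minimizer for some $\alpha$. Conversely, a recovered point must minimize the same expression over $J$.

The function $\sigma_+''$ is continuous up to $u_c$, since $r_c>r_*$. By (\ref{Tprime}), it is positive near $u_c$ and negative near $-1/2$. Hence $0<\gamma_0<\infty$. Also $\sigma_0''<0$, by (\ref{odds}). For the function $g$ in (a), $\sigma-g$ is thus strictly concave on each side of $u_c$, and its slope jumps there by $\Delta-2\kappa$. If $\kappa\ge\Delta/2$, it is strictly concave everywhere, and each interior energy is a unique minimizer for some $\alpha$. If $\kappa<\Delta/2$, or if $g$ is differentiable, the slope jumps upward, and $u_c$ is never a minimizer. This proves (a) and (b).

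In the GE, the two concave arcs of $\sigma-g$ have one common tangent, touching them at $u_c-\delta_-$ and $u_c+\delta_+$. The energies between these points are skipped, and those outside are unique minimizers. Equality of the two slopes first gives $\delta_-+\delta_+\le\Delta/(\gamma-\gamma_0)$. Since $\sigma''$ is bounded on either side of $u_c$ near that point, the conditions for a common tangent become
\[
[\gamma+O(1)](\delta_-+\delta_+)=\Delta,\qquad [\gamma+O(1)]\delta_-^2=[\gamma+O(1)]\delta_+^2 .
\]
These give (\ref{window}). \hfill$\square$

\medskip
In both models the equivalence extends to macrostates. The generalized weight depends only on the energy, so at a recovered energy $u$ the GCE and the ME both concentrate on the macrostates of largest entropy with $\rh=u$. On the random graph this follows from (\ref{upper}) and $s=\sigma$. In particular, as $u$ decreases through $u_c$, the density of the most frequent state jumps from $1/q$ to $y_c^d/(y_c^d+p)$, where $y_c=r_c^{1/(d-1)}$. This is the discontinuous microcanonical symmetry breaking predicted in \cite{zhou}.

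The cavity formula $s=\sigma$ was expected in \cite{zhou} to be exact on random regular graphs, with no restriction on $q$. Our last result shows that it is not, although the corresponding canonical formula holds for every $q$ \cite{gsvy}.

\medskip
\noindent\textbf{Theorem 4.} \textit{For each $d\ge3$ and all sufficiently large $q$, there are $u\in J$ and $\epsilon,\eta>0$ such that, with high probability, at most $e^{n[\sigma(u)-\eta]}$ microstates have $|h-u|\le\epsilon$.}

\medskip
To see this, take the polarized distribution $\mu$ with $y^d=p$, so that $\nu_1=1/2$. Let $u$ be its energy, and let $q\to\infty$. Then $r=p/y$ and $T\sim y^2$, and the normalizing constant in (\ref{form}) is asymptotic to $2p^2$. It follows that $\mu_{11}\to1/2$, and that a mass tending to $1/2$ is spread evenly over the pairs of distinct states other than $1$. Hence
\[
u\to-\frac14,\qquad \frac{\ms(\mu)}{\ln q}\to\frac12,\qquad \frac{\sigma_0(u)}{\ln q}\to1-\frac d4<\frac12 .
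\]
By step (i), for large $q$ the only maximizers at energy $u$ are $\mu$ and its permutations.

Now merge the states $2,\dots,q$ into one. The resulting two-state edge distribution tends to $\mathrm{diag}(\frac12,\frac12)$, whose Bethe entropy is $(1-d/2)\ln2<0$. Fix a large $q$ and apply the first-moment formula with two states. With high probability, no microstate has an edge distribution in a small neighborhood of $\mu$ or of its permutations. Outside these neighborhoods, compactness gives $\ms\le\sigma(u)-2\eta$ when $|\rh-u|\le\epsilon$, for some $\epsilon,\eta>0$. The bound (\ref{upper}) completes the proof. \hfill$\square$

\medskip
In summary, a single generalized canonical ensemble with finite parameters recovers the nonconcave entropy of the CWP model for every $q\ge3$. The same is true of the Potts model on a random $d$-regular graph when $3\le q\le4d-9$, and in that range we have proved the cavity formula for the entropy, including its convex region and its corner. The Gaussian ensemble leaves a gap in both models, of asymptotic width $\kappa_q^2/\gamma^2$ and $\Delta/\gamma$, respectively. We do not claim that the bound $4d-9$ is optimal. It remains open to find the largest $q$ for which $s=\sigma$ at a given degree, and to calculate the entropy beyond it.

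\end{document}
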